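\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,tikz,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Av}{\textnormal{Av}}
\newcommand{\En}{\textnormal{En}}
\newcommand{\Z}{\mathbb{Z}}

\newcommand{\arm}[3]{%
	\begin{scope}[shift={({1.8*#1},{-.3*#1})}]
	\draw (0,0)--(-.6,-.8) (-1.05,-1.4)--(-.6,-.8)--(-.15,-1.4);
	\ifnum#2=1 \draw (-1.3,-2)--(-1.05,-1.4)--(-.8,-2);\fi
	\ifnum#3=1 \draw (-.4,-2)--(-.15,-1.4)--(.1,-2);\fi
	\end{scope}}
\newcommand{\examplepattern}[2]{%
	\begin{tikzpicture}[scale=.38]
	\draw (0,0)--(12.6,-2.1) (5.4,-.9)--(4.8,-1.7);
	\arm{0}{1}{1}\arm{1}{1}{1}\arm{2}{1}{0}\arm{4}{#1}{#2}\arm{5}{1}{1}\arm{6}{1}{1}
	\end{tikzpicture}}

\begin{document}

\title[Avoidance and enumeration of binary tree patterns]{Avoidance does not determine the distribution of a binary tree pattern}
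\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rowland conjectured that if two contiguous patterns are avoided by equally many binary trees of each size, then their numbers of occurrences are equidistributed.  We disprove this with a pair of $24$-leaf patterns and then measure the extent of the failure.  Two $m$-leaf patterns can agree on the number of trees with $j$ copies for all $j$ up to about $m/9$ without being equidistributed, and one avoidance class can contain exponentially many distributions.  We also determine all sets of values of the variable marking occurrences on which the generating functions of two patterns can agree.  In particular, one value determines the distribution if and only if it is transcendental.
\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

For a contiguous subword $w$, knowing how many words of each length avoid $w$ is as good as knowing how many contain $k$ copies of $w$ for every $k$.  The avoidance counts reveal the self-overlaps of $w$, and the self-overlaps are the only input to the cluster method \cite{goulden-jackson,guibas-odlyzko}.  This paper shows that binary trees behave differently.

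Rowland \cite{rowland} attached two generating functions to a binary tree pattern $t$.  The series $\En_t(x,y)$ counts binary trees by size and by number of contiguous copies of $t$, and $\Av_t(x) = \En_t(x,0)$ counts the trees with no copy.  He proved that both are algebraic.  After computing them for all patterns with at most $7$ leaves, he conjectured that $\Av_t(x)$ determines $\En_t(x,y)$ \cite[Conjecture~2]{rowland}.

Algebraicity has since been extended to ternary trees by Gabriel, Peske, Pudwell, and Tay \cite{gppt} and to trees with finitely many types of vertices by Khoroshkin and Piontkovski \cite{kp}; see also Giraudo \cite{giraudo}.  The work closest to ours is that of Cherkasov and Piontkovski \cite{cp}, who studied the conjecture in the language of operads with one monomial relation.  They extended the classification of patterns, exactly for $8$ leaves and by truncated power series for up to $12$ leaves, and the conjecture held in every case they tested.  Parallel conjectures were made by Nakamura \cite{nakamura} for consecutive patterns in permutations and by Pantone and Vatter \cite{pv} for generalized factor order on the positive integers.  Our results do not decide those two.

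The first purpose of this paper is to disprove Rowland's conjecture.  The two $24$-leaf patterns in Figure~\ref{counterexample} are avoided by the same number of $n$-leaf trees for every $n$, but the numbers of $36$-leaf trees containing exactly one copy differ by $1$.  There are counterexamples with $m$ leaves for every $m \geq 24$.

\begin{figure}[ht]
	\examplepattern{1}{0} \qquad \examplepattern{0}{1}
	\caption{Patterns $s$ (left) and $t$ (right) with $\Av_s = \Av_t$ and $\En_s \neq \En_t$.  They differ in the fifth branch.}\label{counterexample}
\end{figure}

The second purpose is to rule out the natural repairs.  One might hope that an avoidance class splits into only a few distributions, but the number can be exponential in $m$, as is the number of all $m$-leaf patterns.  One might hope instead to recover the distribution from a bounded amount of extra information, such as the numbers of trees with at most $k$ copies, the first $k$ moments, or the values of $\En_t(x,y)$ at finitely many algebraic $y$.  This fails as well: every nonzero integer polynomial divisible by $(y-1)^3$ is the greatest common divisor of the coefficients of some difference $\En_s - \En_t$.  On the other hand, we prove the conjecture for patterns that match all of their own full subtrees.

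The theorems are stated in Section~\ref{definitions}.  Section~\ref{weights} evaluates the weights of small patterns in Rowland's recurrence by means of a polynomial of Liu \cite{liu}.  Section~\ref{comparing} factors $\En_s - \En_t$ for a family of pairs of patterns, and Section~\ref{constructions} obtains the theorems by choosing members of this family.  No proof depends on machine computation.

\section{Definitions}\label{definitions}

\subsection{Avoidance}\label{avoidance}

Trees are rooted and ordered, and every vertex has $0$ or $2$ children.  We address a vertex by the word on $\{0,1\}$ that records the left and right steps leading to it from the root, and we identify a tree with the set of addresses of its \emph{internal} vertices.  Thus a tree is a finite prefix-closed subset of $\{0,1\}^*$.  The one-leaf tree is $L = \emptyset$, and the tree with left subtree $p$ and right subtree $q$ is $(p\,q) = \{\epsilon\} \cup 0p \cup 1q$.  We write $|p|$ for the number of leaves of $p$ and $\#S$ for the cardinality of a set $S$, so that $|p| = \#p + 1$.

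A \emph{pattern} is also a tree.  A tree $T$ \emph{matches} the pattern $p$ if $p \subseteq T$.  Hence $T$ matches both $p$ and $q$ exactly when it matches $p \cup q$.  (This union is written as an intersection of languages in \cite{rowland}.)  A \emph{copy} of a pattern $t \neq L$ in $T$ is a word $\alpha$ with $\alpha t \subseteq T$, and $T$ \emph{avoids} $t$ if it has no copy of $t$.  The patterns whose copies we count are always different from $L$.

The \emph{spine} of a tree consists of its internal vertices of the form $1^i$.  Listing the left subtrees along the spine writes every tree uniquely as
\[
	[T_1, \dots, T_n] = (T_1 \, (T_2 \cdots (T_n \, L) \cdots )), \qquad n \geq 0.
\]
We call $T_1, \dots, T_n$ the \emph{letters} of this tree.  It has $1 + |T_1| + \dots + |T_n|$ leaves, and it matches $[p_1, \dots, p_\ell]$ exactly when $n \geq \ell$ and $p_j \subseteq T_j$ for $1 \leq j \leq \ell$.  In a list of letters, $p^k$ stands for $k$ consecutive letters $p$.

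The \emph{complete tree} $B_h$ is the set of all words of length less than $h$.  It has $2^h$ leaves, and $B_h = [B_{h-1}, \dots, B_0]$.  A pattern is \emph{suffix-closed} if it contains every suffix of each of its words, that is, if it matches the full subtree below each of its vertices.  Complete trees are suffix-closed.

We write $p \cong q$ if some automorphism of the infinite rooted tree $\{0,1\}^*$, regarded as unordered, carries $p$ to $q$.  Equivalently, $q$ is obtained from $p$ by exchanging the two subtrees at some vertices.  Since automorphisms fix complete trees,
\begin{equation}\label{unioniso}
	p \cong q \quad \text{implies} \quad p \cup B_h \cong q \cup B_h.
\end{equation}

\subsection{Generating functions}\label{generatingfunctions}

Let $a_{n,k}(t)$ be the number of $n$-leaf trees with exactly $k$ copies of $t$, and let
\[
	\En_t(x,y) = \sum_{n \geq 1} \sum_{k \geq 0} a_{n,k}(t) \, x^n y^k, \qquad \Av_t(x) = \En_t(x,0).
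\]
(In \cite{rowland} the variable $x$ marks vertices, so the series there is $\En_t(x^2,y)/x$.)  Patterns $s$ and $t$ are \emph{avoiding-equivalent} if $\Av_s = \Av_t$ and \emph{enumerating-equivalent} if $\En_s = \En_t$.

We work in the ring $\Lambda = \Z[y][[x]]$ and write $F \doteq G$ if $F = UG$ for some $U \in 1 + x\Lambda$.  For a nonzero $g \in \Z[y]$, the relation $F \doteq g(y) \, x^N$ says that the lowest term of $F$ is $g(y)\,x^N$ and that $g(y)$ divides all later coefficients.

\begin{theorem}\label{fewcopies}
Let $k \geq 1$ and $m \geq 9k + 15$.  There are $m$-leaf patterns $s$ and $t$ such that
\[
	\En_s - \En_t \doteq y^k (y-1)^2 \, x^{m + 7k + 5}.
\]
In particular, $a_{n,j}(s) = a_{n,j}(t)$ for all $n$ and all $j < k$, but $s$ and $t$ are not enumerating-equivalent.
\end{theorem}

The case $k = 1$ disproves the conjecture.  The next theorem shows how finely an avoidance class can split.  There are fewer than $4^m$ patterns with $m$ leaves, so for fixed $k$ it is optimal up to the base of the exponential.

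\begin{theorem}\label{splitting}
Let $k \geq 1$ and $m \geq 40k + 72$.  There is a set of at least $3^{m/(80k+144)}$ patterns with $m$ leaves in which any two distinct members $s, t$ satisfy $a_{n,j}(s) = a_{n,j}(t)$ for all $n$ and all $j < k$, while $a_{n,k}(s) \neq a_{n,k}(t)$ for some $n$.
\end{theorem}

By a result of Steyaert and Flajolet \cite{sf}, the total number of copies of $t$ in all $n$-leaf trees depends only on $n$ and $|t|$.  Hence $(y-1)^2$ divides $\En_s - \En_t$ whenever $|s| = |t|$.  Up to one more factor of $y - 1$, there is no other constraint on the common divisor of the coefficients.

\begin{theorem}\label{universal}
Let $g \in \Z[y]$ be a nonzero multiple of $(y-1)^3$.  There are patterns $s$ and $t$ with $|s| = |t|$ and an integer $N$ such that $\En_s - \En_t \doteq g(y) \, x^N$.
\end{theorem}

For example, take $g = y^{k+1} (y^{k!} - 1)^{k+2}$ with $k \geq 1$.  For every $n$, the numbers of copies of $s$ and of $t$ in a uniformly random $n$-leaf tree then take each of the values $0, \dots, k$ with the same probability, have the same first $k$ moments, and have the same distribution modulo each of $1, \dots, k$.  Still $s$ and $t$ are not enumerating-equivalent.

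\begin{corollary}\label{agreement}
A set $Y \subseteq \mathbb{C}$ has the form $\{\eta : \En_s(x,\eta) = \En_t(x,\eta)\}$ for some patterns $s, t$ if and only if either $Y = \mathbb{C}$, or $Y$ is a finite set of algebraic numbers that contains $1$ and is closed under conjugation over $\mathbb{Q}$.  In particular, $\En_t(x,\eta)$ determines $\En_t(x,y)$ for all patterns $t$ if and only if $\eta$ is transcendental.
\end{corollary}

\begin{proof}
The set in question is the set of common zeros of the polynomials $[x^n](\En_s - \En_t) \in \Z[y]$, all of which vanish at $1$.  This gives necessity.  For sufficiency, take $s = t$ if $Y = \mathbb{C}$.  Otherwise apply Theorem~\ref{universal} to the cube of an integer polynomial whose zero set is $Y$.
\end{proof}

We prove the three theorems in Section~\ref{constructions}, after developing a way to compare $\En_s$ with $\En_t$ that does not require computing either.

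\section{Weights of small patterns}\label{weights}

Fix a pattern $t = (t_l \, t_r)$.  Following \cite{rowland}, define the \emph{weight} of a pattern $p$ by
\[
	w_t(p) = \sum_{T \supseteq p} x^{|T|} y^{\text{number of copies of $t$ in $T$}}.
\]
Then $w_t(L) = \En_t$.  The smallest tree matching $p$ is $p$ itself, so
\begin{equation}\label{lowest}
	w_t(p) \doteq x^{|p|} \qquad \text{if $|p| < |t|$}.
\end{equation}
A tree $(T_l \, T_r)$ has a copy of $t$ at its root exactly when $t_l \subseteq T_l$ and $t_r \subseteq T_r$.  This gives Rowland's recurrence
\begin{equation}\label{recurrence}
	w_t\big((p_l \, p_r)\big) = w_t(p_l) \, w_t(p_r) + (y-1) \, w_t(p_l \cup t_l) \, w_t(p_r \cup t_r).
\end{equation}

\subsection{Liu's polynomial}

Define $R_p \in \Z[X,Y]$ by
\[
	R_L = X, \qquad R_{(p\,q)} = R_p R_q + Y.
\]
By induction, $R_p$ is monic of degree $|p|$ in $X$, and $R_p \equiv X^{|p|} \pmod{Y}$.  This polynomial and the next lemma are due to Liu \cite{liu}, whose short proof we recall.

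\begin{lemma}[Liu]\label{liu}
Each $R_p$ is irreducible, and $R_p = R_q$ if and only if $p \cong q$.
\end{lemma}

\begin{proof}
For $p \neq L$ we have $R_p(0,Y) \equiv Y \pmod{Y^2}$, so Eisenstein's criterion at the prime $Y$ gives irreducibility.  The recurrence is symmetric, so $p \cong q$ implies $R_p = R_q$.  Conversely, factoring $R_{(p\,q)} - Y$ recovers the unordered pair $R_p, R_q$, and induction completes the proof.
\end{proof}

For patterns lying in a suffix-closed part of $t$, Rowland's recurrence reduces to Liu's.

\begin{lemma}\label{smallweights}
Let $f = \En_t$ and $c = f - x - f^2$.  Then
\begin{equation}\label{cformula}
	c = (y-1) \, w_t(t_l) \, w_t(t_r).
\end{equation}
If $B \subseteq t$ is a suffix-closed pattern, then $w_t(p) = R_p(f,c)$ for every pattern $p \subseteq B$.  In particular, $w_t(p) = w_t(q)$ whenever $p, q \subseteq B$ and $p \cong q$.
\end{lemma}

\begin{proof}
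Since $w_t((L\,L)) = f - x$, Equation~\eqref{cformula} is the case $p_l = p_r = L$ of \eqref{recurrence}.  The formula for $w_t(p)$ holds for $p = L$.  Let $p = (p_l \, p_r) \subseteq B$.  From $p \subseteq t$ we get $p_l \cup t_l = t_l$ and $p_r \cup t_r = t_r$, so \eqref{recurrence} reads $w_t(p) = w_t(p_l) \, w_t(p_r) + c$.  Since $B$ is suffix-closed, $p_l$ and $p_r$ are contained in $B$, and induction applies.
\end{proof}

\subsection{Suffix-closed patterns}

These lemmas already settle the conjecture affirmatively for one family.

\begin{proposition}\label{positive}
For suffix-closed patterns $s$ and $t$, the conditions $\Av_s = \Av_t$, \ $\En_s = \En_t$, and $s \cong t$ are equivalent.
\end{proposition}

\begin{proof}
Lemma~\ref{smallweights} with $B = t$ shows that $f = \En_t$ satisfies
\begin{equation}\label{closedequation}
	c = (y-1) \big( R_t(f,c) - c \big), \qquad \text{where } c = f - x - f^2.
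\end{equation}
The polynomial $R_t - Y$ has no terms of total degree less than $2$.  So this equation expresses $f - x$ as a sum of terms of degree at least $2$ in $x$ and $f$, and it has only one solution in $x\Lambda$.  Thus $s \cong t$ implies $\En_s = \En_t$, which implies $\Av_s = \Av_t$.

Now suppose that $\Av_s = \Av_t$, and call this series $f_0$.  Setting $y = 0$ in \eqref{closedequation} shows that $R_s$ and $R_t$ both vanish at $(f_0, f_0 - x - f_0^2)$.  If $s \not\cong t$, then $R_s$ and $R_t$ are coprime by Lemma~\ref{liu}, so the ideal they generate in $\mathbb{Q}[X,Y]$ contains a nonzero polynomial in $X$ alone.  No such polynomial vanishes at $f_0 = x + \cdots$.
\end{proof}

\section{Comparing two patterns}\label{comparing}

\subsection{Marking copies on the spine}

Along the spine, matching a tree pattern amounts to finding a factor of a word that dominates a given word letter by letter.  This is the generalized factor order of Kitaev, Liese, Remmel, and Sagan \cite{klrs}, over the poset of trees ordered by inclusion.  We treat it by the inclusion--exclusion of Goulden and Jackson \cite{goulden-jackson}.  The unions defined next play the role of the columnwise maxima in the minimal clusters of Pantone and Vatter \cite{pv}.

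Let $t = [p_1, \dots, p_\ell]$.  A \emph{marking} is a pair $(n,M)$ with $n \geq 0$ and $M \subseteq \{0, \dots, n - \ell\}$; if $n < \ell$ then $M$ is empty.  A mark $i \in M$ \emph{places} the letters $p_1, \dots, p_\ell$ at the positions $i+1, \dots, i+\ell$.  For $1 \leq j \leq n$, let $t^M_j$ be the union of the letters placed at position $j$, the empty union being $L$.

\begin{lemma}\label{comparison}
Let $s$ and $t$ be patterns with $\ell$ letters each.  Suppose that a complete tree $B$ is contained in both $s$ and $t$ and contains all their letters.  Then, with $w = w_t$,
\[
	\En_s - \En_t \doteq x \sum_{(n,M)} (y-1)^{\#M} \bigg( \prod_{j=1}^n w(s^M_j) - \prod_{j=1}^n w(t^M_j) \bigg).
\]
\end{lemma}

\begin{proof}
A copy of $t$ in $T = [T_1, \dots, T_n]$ either lies in one of the $T_j$ or is rooted at a spine vertex $1^i$.  If $S$ is the set of these $i$, then $y^{\#S} = \sum_{M \subseteq S} (y-1)^{\#M}$.  Moreover $M \subseteq S$ exactly when $(n,M)$ is a marking and $t^M_j \subseteq T_j$ for all $j$.  Summing over $T$ gives
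\[
	\En_t = x \sum_{(n,M)} (y-1)^{\#M} \prod_{j=1}^n w_t(t^M_j).
\]
Each $t^M_j$ is contained in $B$.  So by Lemma~\ref{smallweights} we have $\En_t = x \, \Psi_t(x, \En_t)$, where
\[
	\Psi_t(x,F) = \sum_{(n,M)} (y-1)^{\#M} \prod_{j=1}^n R_{t^M_j}(F, F - x - F^2).
\]
This is a well-defined element of $\Z[y][[x,F]]$ because no $R_p$ has a constant term.  Likewise $\En_s = x \, \Psi_s(x, \En_s)$.  Write $\Psi_s(x,F) - \Psi_s(x,G) = (F - G) \, H(x,F,G)$ with $H \in \Z[y][[x,F,G]]$.  Subtracting the two equations gives
\[
	(\En_s - \En_t) \big( 1 - x H(x, \En_s, \En_t) \big) = x \big( \Psi_s(x, \En_t) - \Psi_t(x, \En_t) \big).
\]
By Lemma~\ref{smallweights} for $t$, the right side is the expression in the statement.
\end{proof}

Both products in Lemma~\ref{comparison} use the same weight function.  Hence a marking contributes nothing if $s^M_j \cong t^M_j$ for every $j$.

\subsection{An example}\label{example}

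Let
\[
	a = ((L\,L)\,L), \qquad b = (L\,(L\,L)), \qquad B = B_2 = a \cup b.
\]
The patterns of Figure~\ref{counterexample} are
\[
	s = [B, B, a, L, a, B, B] \quad \text{and} \quad t = [B, B, a, L, b, B, B].
\]
We describe the mechanism here and give the full proof in Section~\ref{padded}.

Since $a \cong b$, a position can distinguish $s$ from $t$ only if it receives the third letter from one mark and the fifth letter from another.  These marks are at distance $2$.  Writing $z$ for the fifth letter, they place the first and third rows of the array
\[
\begin{array}{ccccccccc}
	B & B & a & L & z & B & B &   &   \\
	  & B & B & a & L & z & B & B &   \\
	  &   & B & B & a & L & z & B & B \\ \hline
	B & B & B & B & a \cup z & B & B & B & B
\end{array}
\]
The middle union is $a$ for $s$ and $B$ for $t$, so the patterns are indeed distinguished.  However, the mark in between, which places the second row, changes none of the unions.  Summing over its absence and presence produces the factor $1 + (y-1) = y$, and the distinction disappears at $y = 0$.  Cancellation caused by such a forced occurrence is familiar from the passage from clusters to Anick chains; see \cite{dk}.  These two patterns are designed so that it removes every term in which they differ.

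The first discrepancy comes from the $36$-leaf trees $[B^4, a, B^4]$ and $[B^4, b, B^4]$.  They contain $3$ copies and $1$ copy of $s$ respectively, and $2$ copies of $t$ each, contributing $y^3 + y - 2y^2 = y(y-1)^2$ to $\En_s - \En_t$.

Rowland also observed that equivalent patterns appeared to have the same self-overlap lengths \cite[Section~1]{rowland}.  With the length of an overlap measured by the number of shared internal vertices, this example refutes that as well.  Shifts along the spine give the lengths $23, 16, 11, 8, 10, 8, 4$ for $s$ and $23, 16, 10, 8, 10, 8, 4$ for $t$, and all other overlaps have length at most $3$.

\subsection{General padded patterns}\label{padded}

Fix a complete tree $B = B_h$, an integer $d \geq 1$, and a possibly empty \emph{tail} $q_1 \supseteq \dots \supseteq q_r$ of complete trees.  A \emph{core} is a sequence $v = (v_0, \dots, v_d)$ of patterns contained in $B$ such that $v_0$ contains every tail letter and the \emph{padded pattern}
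\[
	P(v) = [B^d, \, v_0, \dots, v_d, \, B^d, \, q_1, \dots, q_r]
\]
contains $B$ as a subset.  We call the two runs $B^d$ the \emph{padding}.  For $I \subseteq \{0, \dots, d\}$, let $v_I = \bigcup_{e \in I} v_e$.

\begin{proposition}\label{factorization}
Let $v$ and $v'$ be cores such that $v_I \cong v'_I$ whenever $\{0,d\} \not\subseteq I$.  Let $s = P(v)$, $t = P(v')$, and $w = w_t$.  Then $|s| = |t|$ and
\[
	\En_s - \En_t \doteq x^{D} \sum_{\{0,d\} \subseteq I \subseteq \{0, \dots, d\}} (y-1)^{\#I} \big( w(v_I) - w(v'_I) \big),
\]
where $D = 1 + 4d\,|B| + |q_1| + \dots + |q_r|$.
\end{proposition}

\begin{proof}
The hypothesis for one-element sets $I$ gives $|s| = |t|$.  Both patterns have $\ell = 3d + 1 + r$ letters, and Lemma~\ref{comparison} applies.  Put
\[
	\Phi = \sum_{I \supseteq \{0,d\}} (y-1)^{\#I} w(v_I), \qquad \Phi' = \sum_{I \supseteq \{0,d\}} (y-1)^{\#I} w(v'_I).
\]
A mark $i$ places padding at the positions $i+1, \dots, i+d$ and $i+2d+2, \dots, i+3d+1$.  It places the core letter with index $e$ at $i + d + 1 + e$, and the tail letter $q_e$ at $i + 3d + 1 + e$.

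Given a marking $(n,M)$, divide $M$ into \emph{blocks} by cutting between consecutive marks that differ by more than $d$.  Call a block \emph{critical} if its least and greatest elements are $i$ and $i + d$ for some $i$, and call the position $i + 2d + 1$ its \emph{center}.  For any position $j$, let
\[
	I_j = \{ e \in \{0, \dots, d\} : j - d - 1 - e \in M \}
\]
be the set of indices of the core letters placed at $j$.  Then
\[
	s^M_j = v_{I_j} \cup Q_j \quad \text{and} \quad t^M_j = v'_{I_j} \cup Q_j,
\]
where $Q_j$ is the union of the padding and tail letters placed at $j$, and hence is a complete tree.

\smallskip
\emph{Only centers distinguish the patterns.}
Write $j = i + 2d + 1$.  Then $\{0,d\} \subseteq I_j$ if and only if $i, i+d \in M$.  Padding is placed at $j$ if and only if $M$ meets $\{i-d, \dots, i-1\}$ or $\{i+d+1, \dots, i+2d\}$.  Therefore $j$ is a center if and only if $\{0,d\} \subseteq I_j$ and no padding is placed at $j$.

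If $j$ is not a center, then either $Q_j = B$ or $v_{I_j} \cong v'_{I_j}$.  In both cases $s^M_j \cong t^M_j$, in the second by \eqref{unioniso}.  So $w(s^M_j) = w(t^M_j)$ by Lemma~\ref{smallweights}.  If $j$ is a center, then $Q_j$ is contained in $v_0$ and in $v'_0$, so $s^M_j = v_{I_j}$ and $t^M_j = v'_{I_j}$.

\smallskip
\emph{The interior marks of a critical block affect only its center.}
Consider a critical block with ends $i$ and $i+d$.  These two marks place $B$ at all of the positions $i+1, \dots, i+4d+1$ except the center.  A mark strictly between them places nothing at positions up to $i$.  At a position beyond $i+4d+1$ it can place only a tail letter, and this is contained in the tail letter placed there by $i+d$ because the tail is decreasing.  Thus adding or deleting interior marks changes neither $s^M_j$ nor $t^M_j$ unless $j$ is the center of this block.  It also leaves the ends of all blocks unchanged.  As the interior marks vary, the set $I_j$ at the center runs once through the subsets of $\{0, \dots, d\}$ containing $\{0,d\}$, and $\#I_j$ is the size of the block.

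Call a marking \emph{reduced} if its critical blocks have no interior marks.  Group the markings according to the reduced marking obtained by deleting such marks.  If the reduced marking $(n,M)$ has $\rho$ critical blocks, then its group contributes
\[
	A_{n,M} \big( \Phi^\rho - (\Phi')^\rho \big), \qquad \text{where } A_{n,M} = (y-1)^{\#M - 2\rho} \prod_{j \text{ not a center}} w(t^M_j),
\]
to the sum in Lemma~\ref{comparison}.  Consequently $\En_s - \En_t \doteq x \, (\Phi - \Phi') \, K$, where
\[
	K = \sum_{\substack{(n,M) \text{ reduced} \\ \rho \geq 1}} \; \sum_{\sigma = 0}^{\rho - 1} A_{n,M} \, \Phi^\sigma (\Phi')^{\rho - 1 - \sigma}.
\]

\smallskip
\emph{The lowest term.}
It remains to show that $K \doteq x^{D-1}$.  Take a term of $K$ and choose one of its critical blocks, with ends $i$ and $i+d$.  Note that $n \geq i + d + \ell$.  Apart from a power of $y-1$, the term is a product with one factor for each position other than the chosen center, the factor at any other center being $\Phi$ or $\Phi'$.

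The $4d$ positions where $i$ or $i+d$ places padding have the factor $w(B)$.  For $1 \leq e \leq r$, the factor at position $i + 4d + 1 + e$ is divisible by $x^{|q_e|}$.  If this position is not a center, that is because $i+d$ places $q_e$ there; if it is a center, it is because $q_e$ is contained in every pattern appearing in $\Phi$ and $\Phi'$.  Each of the remaining $n - d - \ell$ factors is divisible by $x$.  So the term is divisible by $x^{D - 1 + (n - d - \ell)}$.

For $n = d + \ell$, the only reduced marking with a critical block has $M = \{0,d\}$.  Its term is $w(B)^{4d} \, w(q_1) \cdots w(q_r)$, which is $\doteq x^{D-1}$ by \eqref{lowest}.  All other terms are divisible by $x^D$.
\end{proof}

\section{Constructions}\label{constructions}

\subsection{Trees with few copies}

The example of Section~\ref{example} has one forced copy.  Lengthening the core produces more.

\begin{proof}[Proof of Theorem~\ref{fewcopies}]
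Take $B = B_2$ and $d = k+1$, and let the tail consist of $r = m - 9k - 15$ letters $L$.  With $a$ and $b$ as in Section~\ref{example}, let
\[
	v = (a, L^k, a), \qquad v' = (a, L^k, b).
\]
The padded patterns begin with two letters $B$, so they contain $B = [B_1, L]$.  They have $1 + 8(k+1) + (k + 6) + r = m$ leaves.

If $\{0,d\} \not\subseteq I$, then $(v_I, v'_I)$ is $(L,L)$, $(a,a)$, or $(a,b)$, so Proposition~\ref{factorization} applies.  If $\{0,d\} \subseteq I$, then $v_I = a$ and $v'_I = B$.  Since
\begin{equation}\label{binomial}
	\sum_{I \supseteq \{0,d\}} (y-1)^{\#I} = y^k (y-1)^2
\end{equation}
and $w(a) - w(B) \doteq x^3$, we obtain $\En_s - \En_t \doteq y^k (y-1)^2 x^{D+3}$.  Finally, $D + 3 = 4 + 16(k+1) + r = m + 7k + 5$.
\end{proof}

\subsection{Splitting an avoidance class}

Next we replace $a$ and $b$ by large isomorphic letters whose unions can take many shapes.

\begin{proof}[Proof of Theorem~\ref{splitting}]
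Choose $h$ with $(5k+9) \, 2^{h-1} \leq m < (5k+9) \, 2^h$.  Then $h \geq 4$.  Take $B = B_h$ and $d = k+1$, and let the tail be $B_{h-1}, B_{h-2}, \dots, B_0$ followed by $m - (5k+9) \, 2^{h-1}$ further letters $L$.

For a function $\lambda \colon \{0,1\}^{h-2} \to \{a,b\}$, let $p_\lambda$ be obtained from $B_{h-2}$ by attaching $\lambda(\alpha)$ at each leaf $\alpha$.  Let $p$ be the pattern obtained by attaching $a$ at every leaf.  Then $B_{h-1} \subseteq p_\lambda \subseteq B$ and $p_\lambda \cong p$.  Put
\[
	v^\lambda = (p, \, B_{h-1}^k, \, p_\lambda).
\]
For $1 \leq j \leq h$, the $j$th letter of $P(v^\lambda)$ contains $B_{h-j}$.  Hence $B \subseteq P(v^\lambda)$, and $v^\lambda$ is a core.  Without the further letters $L$, the padded pattern would have
\[
	1 + 2(k+1) \, 2^h + 6 \cdot 2^{h-2} + k \, 2^{h-1} + (2^h - 1) = (5k+9) \, 2^{h-1}
\]
leaves, so $|P(v^\lambda)| = m$.

Let $s = P(v^\lambda)$ and $t = P(v^\mu)$.  If $\{0,d\} \not\subseteq I$, then $v^\lambda_I$ and $v^\mu_I$ are either equal or are $p_\lambda$ and $p_\mu$.  Writing $z_\lambda = p \cup p_\lambda$, we find from Proposition~\ref{factorization}, Equation~\eqref{binomial}, and Lemma~\ref{smallweights} that
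\[
	\En_s - \En_t \doteq x^D y^k (y-1)^2 \, (R_{z_\lambda} - R_{z_\mu})(f,c),
\]
where $f = \En_t$ and $c = f - x - f^2$.  In particular $a_{n,j}(s) = a_{n,j}(t)$ for $j < k$.

Suppose that $z_\lambda \not\cong z_\mu$.  By Lemma~\ref{liu}, $R_{z_\lambda} - R_{z_\mu}$ is a nonzero polynomial, and its degree in $X$ is at most $2^h < m$.  At $y = 0$ the series $f$ has order $1$ in $x$, and $c$ has order $m$ by \eqref{lowest} and \eqref{cformula}.  The products $f^i c^j$ with $0 \leq i < m$ therefore have distinct orders $i + mj$, so $(R_{z_\lambda} - R_{z_\mu})(f,c)$ does not vanish at $y = 0$.  Thus the coefficient of $y^k$ in $\En_s - \En_t$ is nonzero.

It remains to count the $z_\lambda$ up to $\cong$.  They are the trees obtained from $B_{h-2}$ by attaching $a$ or $B_2$ at each leaf.  Let $N_j$ be the number of classes of trees obtained in this way from $B_j$.  Then $N_0 = 2$ and $N_{j+1} = N_j (N_j + 1)/2$, since a class is an unordered pair of classes of subtrees.  Hence $N_2 = 6$, and by induction $N_j \geq 2 \cdot 3^{2^{j-2}}$ for $j \geq 2$.  Choosing one $\lambda$ for each class gives
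\[
	N_{h-2} > 3^{2^{h-4}} > 3^{m/(80k+144)}
\]
patterns.
\end{proof}

\subsection{Prescribing the difference}

So far the interior letters of the core have had no effect at a center.  We now use them to select individual terms of the sum in Proposition~\ref{factorization}.  The device is the classical fact that binary strings of even parity and of odd parity cannot be told apart on any proper subset of the coordinates.

\begin{proof}[Proof of Theorem~\ref{universal}]
Expanding $g$ in powers of $y-1$ and repeating terms as necessary, write
\[
	g(y) = \sum_{\nu=1}^{\kappa} \varepsilon_\nu \, (y-1)^{k_\nu}, \qquad \varepsilon_\nu \in \{1,-1\}, \quad k_\nu \geq 3.
\]
Let $d = 1 + \sum_\nu (k_\nu - 2)$.  Partition $\{1, \dots, d-1\}$ into parts of sizes $k_1 - 2, \dots, k_\kappa - 2$, and let $J_\nu$ be the union of the $\nu$th part with $\{0,d\}$.  Then $\#J_\nu = k_\nu$.  Since the parts are nonempty and disjoint, no $J_\nu$ contains another.

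Take $h$ large enough that there are words $\pi_1, \dots, \pi_\kappa$, none a prefix of another, with $\pi_\nu$ of length $h - 1 - k_\nu$.  Let $B = B_h$, and let the tail be $B_{h-1}, \dots, B_0$.  The words of length $h-1$ extending $\pi_\nu$ are the words $\pi_\nu \omega$ with $\omega$ of length $k_\nu$.  We index the bits of such an $\omega$ by the elements of $J_\nu$ and write $\operatorname{sgn} \omega = (-1)^{\sum_e \omega_e}$.  For $0 \leq e \leq d$ define
\begin{align*}
	C_e &= \{ \pi_\nu \omega : 1 \leq \nu \leq \kappa, \ e \in J_\nu, \ \omega_e = 0, \ \operatorname{sgn} \omega = \varepsilon_\nu \}, \\
	C'_e &= \{ \pi_\nu \omega : 1 \leq \nu \leq \kappa, \ e \in J_\nu, \ \omega_e = 0, \ \operatorname{sgn} \omega = -\varepsilon_\nu \},
\end{align*}
and let $v_e = B \setminus C_e$ and $v'_e = B \setminus C'_e$.  Only words of length $h-1$ have been removed, so these are patterns containing $B_{h-1}$.  As in the previous proof, $v$ and $v'$ are cores.

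We have $v_\emptyset = v'_\emptyset = L$.  For nonempty $I$ we have $v_I = B \setminus C_I$ and $v'_I = B \setminus C'_I$, where $C_I = \bigcap_{e \in I} C_e$ and $C'_I = \bigcap_{e \in I} C'_e$.  Compare the parts of $C_I$ and $C'_I$ lying below a fixed $\pi_\nu$.  There are three cases.
\begin{enumerate}
	\item If $I \not\subseteq J_\nu$, both parts are empty.
	\item If $I \subsetneq J_\nu$, the two parts consist of the words $\pi_\nu \omega$ with $\omega$ zero on $I$ and of sign $\varepsilon_\nu$ and $-\varepsilon_\nu$ respectively.  Flipping one fixed bit indexed by an element of $J_\nu \setminus I$ exchanges them.  This flip defines an automorphism of $\{0,1\}^*$ that moves only vertices below $\pi_\nu$.
	\item If $I = J_\nu$, one part is $\{\pi_\nu 0 \cdots 0\}$ and the other is empty.  The nonempty part belongs to $C_I$ if $\varepsilon_\nu = 1$ and to $C'_I$ if $\varepsilon_\nu = -1$.
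\end{enumerate}

Suppose that $I$ is none of the sets $J_\nu$.  The flips in case (2) act on disjoint subtrees, and their product carries $v_I$ to $v'_I$.  In particular the hypothesis of Proposition~\ref{factorization} holds.  By Lemma~\ref{smallweights}, such an $I$ contributes nothing to the sum there.

Suppose instead that $I = J_\nu$.  Then case (1) applies to every other index.  So one of $v_I, v'_I$ is $B$, and the other is $B$ with one word of length $h-1$ removed.  All trees of the latter kind are isomorphic; let $B^-$ be one of them.  Then $w(v_I) - w(v'_I) = \varepsilon_\nu \, (w(B^-) - w(B))$.

For $s = P(v)$ and $t = P(v')$, Proposition~\ref{factorization} and \eqref{lowest} now give $|s| = |t|$ and
\[
	\En_s - \En_t \doteq x^D \, g(y) \, \big( w(B^-) - w(B) \big) \doteq g(y) \, x^{D + 2^h - 1}. \qedhere
\]
\end{proof}

Three questions remain open.  We do not know whether $24$ is the least number of leaves in a counterexample; the computations of \cite{cp} indicate that very small ones do not exist.  We do not know whether $(y-1)^3$ can be replaced by $(y-1)^2$ in Theorem~\ref{universal}, although Theorem~\ref{fewcopies} realizes the polynomials $y^k (y-1)^2$.  Finally, our results do not decide Rowland's other conjecture \cite[Conjecture~4]{rowland}, that every avoiding-equivalence can be realized by replacement bijections and reflections.  The equivalences constructed here provide new test cases for it.

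\end{document}
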